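\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\back}{\backslash}
\newcommand{\fl}[2]{\langle #1\rangle_{#2}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Flt}{Flt}

\begin{document}

\title{Amalgamating residuated lattices over a filter and an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two integral residuated lattices whose intersection is the union of a congruence filter and a lattice ideal have an amalgam. Galatos and Ugolini obtained one by gluing, under order, completeness and absorption hypotheses. We show that over a filter no hypothesis is needed, not even closure under conjugates. Over a congruence filter and an ideal, an amalgam exists exactly when an explicit family of inequalities holds, and then there is a superamalgam. The inequalities hold whenever the filter lies above the other elements. They can be tested in polynomial time for finite algebras, and no single first-order sentence can replace them. We also construct totally ordered amalgams and study the preservation of identities.
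\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Gluing two lattices along a common part goes back to Hall and Dilworth \cite{HD}. Galatos and Ugolini \cite{GU} developed a version for integral residuated lattices $\alg B$ and $\alg C$ that share a congruence filter $F$ and a lattice ideal $I$. Their main theorem \cite[Theorem 3.10]{GU} puts a residuated structure on $B\cup C$ when $(\alg B,F,\alg C,I)$ is a \emph{compatible quadruple}. Among other things, this asks that $F$ lie above all other elements and $I$ below those of $\alg C$, that the congruence classes in $B-F$ have least elements with an absorption property, and that certain sets of residuals have maxima. Provided that no join or meet has to be redefined, the gluing is a strong amalgam \cite[Proposition 6.1]{GU}.

Commutative integral residuated lattices have the amalgamation property \cite{GJKO}, but recent work on other classes has produced many failures. Giustarini and Ugolini \cite{GiU} extended the gluing technique and showed that the property fails for semilinear integral residuated lattices. Jipsen and Santschi \cite{JS} showed that it fails for residuated lattices, and asked about the integral case. It is therefore natural to ask which V-formations do have amalgams. For comparison, amalgams of abelian $\ell$-groups over convex subgroups are treated in \cite{CP}, and amalgams of semigroups over an ideal in \cite{GP}.

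Here we answer this question for all V-formations over a congruence filter and an ideal. Unlike a gluing in the sense of \cite{GU}, our amalgam may have elements outside $B\cup C$. When $I$ is empty, it exists without any hypothesis (Theorem~\ref{thm:filter}). In general, it exists if and only if the quadruple is \emph{balanced} (Theorem~\ref{thm:main}). In particular, of all the compatibility conditions, the position of $F$ alone suffices (Corollary~\ref{cor:above}). We then determine when $\alg B$ can be placed below $\alg C$ as in \cite{GU}, which gives amalgams of chains (Theorem~\ref{thm:stack}). The last section shows that unbalanced quadruples exist, even with $I=\{0\}$, and that the other hypotheses cannot be omitted.

The constructions use the Gentzen frames of Galatos and Jipsen \cite{GJ}. We recall the idea of amalgamating through a frame of words over $B\cup C$ from work of Galatos and Terui on the commutative case. What is new is the choice of the frame relation, and the condition that makes it work without commutativity.

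\medskip
A \emph{residuated lattice} is an algebra $(K,\vee,\wedge,\cdot,\back,/,1)$ consisting of a lattice and a monoid such that $xy\le z$ iff $y\le x\back z$ iff $x\le z/y$. Products then distribute over joins. It is \emph{integral}, or an \emph{IRL}, if $1$ is its top. Our general reference is \cite{GJKO}.

A \emph{multiplicative filter} of an IRL is a nonempty upset $F$ closed under products; it is a subalgebra. It is a \emph{congruence filter} if it also contains $x\back fx$ and $xf/x$ for all $f\in F$ and all $x$. In that case $\theta_F=\{(x,y):x/y,\,y/x\in F\}$ is a congruence whose class of $1$ is $F$. We say that something holds \emph{for small $g$} if it holds for all $g\in F$ below some member of $F$. If $F$ is a congruence filter and $f\in F$, then for any $x,y$,
\begin{equation}\label{eq:move}
xgy\le fxy\quad\text{for small }g,
\end{equation}
namely for $g\le x\back fx$. A \emph{lattice ideal} is a possibly empty downset closed under joins.

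A \emph{V-formation} consists of algebras $\alg B,\alg C$ whose intersection $\alg A$ is a subalgebra of both. An \emph{amalgam} is a residuated lattice $\alg D$ with embeddings of $\alg B$ and $\alg C$ that agree on $A$. It is \emph{strong} if the images meet only in the image of $A$. For $x,y\in B\cup C$, write $x\preceq y$ if $x\le y$ in $\alg B$ or in $\alg C$, or if $x\le a\le y$ for some $a\in A$. This is a partial order, and it preserves the joins of $\alg B$ and $\alg C$. A \emph{superamalgam} is an amalgam that induces exactly $\preceq$ on $B\cup C$; it is strong. Until Proposition~\ref{prop:groups}, $\alg B$ and $\alg C$ are integral, and $\alg K$ stands for either of them.

\section{Gluing over a filter}

\subsection{From words to amalgams}
Fix a V-formation. We write $X^*$ for the set of words over $X$, we put $W=(B\cup C)^*$, and we denote concatenation by a comma. Call a relation ${\vdash}\subseteq W\times(B\cup C)$ \emph{admissible} if the following hold for both choices of $\alg K$ and all $x,y\in K$, $d\in B\cup C$ and $u,v,w\in W$.
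\begin{enumerate}
\item[(G1)] $w\vdash 1$; and if $w\in K^*$ has product $x$, then $w\vdash y$ iff $x\le y$.
\item[(G2)] If $w\vdash x$ and $u,x,v\vdash d$, then $u,w,v\vdash d$.
\item[(G3)] If $w\in K^*$ has product $x$ and $u,w,v\vdash d$, then $u,x,v\vdash d$.
\item[(G4)] If $u,x,v\vdash d$ and $u,y,v\vdash d$, then $u,x\vee y,v\vdash d$.
\item[(G5)] If $w\vdash x$ and $w\vdash y$, then $w\vdash x\wedge y$.
\item[(G6)] If $x,w\vdash y$, then $w\vdash x\back y$; if $w,x\vdash y$, then $w\vdash y/x$.
\end{enumerate}
The sets $\{w:u,w,v\vdash d\}$ are called \emph{basic}, and intersections of basic sets are called \emph{closed}. Let $\cl$ be the associated closure operator. The next lemma is the standard argument for Gentzen frames \cite{GJ}.

\begin{lemma}\label{lem:frame}
If $\vdash$ is admissible, the nonempty closed sets form an IRL $\alg D_\vdash$, which is an amalgam via $h(x)=\{w:w\vdash x\}$. Moreover, $h(x)\subseteq h(y)$ iff $x\vdash y$.
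\end{lemma}

\begin{proof}
If $Z$ is closed and $Y\subseteq W$, then the residuals $Y\back Z$ and $Z/Y$ computed in the powerset of $W$ are closed. So $\cl$ is a nucleus \cite{GJKO}: the closed sets form a residuated lattice with these residuals and with intersection as meet, and $\cl$ preserves joins, products and the unit.

By (G1) and (G2), $h(x)=\cl\{x\}$, which gives the last claim. By (G1) and (G3), $\cl\{w\}=h(x)$ whenever $w\in K^*$ has product $x$. Thus $h$ preserves products and the unit, and $h(1)=W$ is the top. By (G4) and (G5), together with monotonicity, $h$ preserves joins and meets. Finally, (G1), (G2) and (G6) give
\[
h(x)\back h(y)=\{w:x,w\vdash y\}=h(x\back y),
\]
and similarly for $/$. By (G1), $h$ is injective on $B$ and on $C$. The nonempty closed sets form a multiplicative filter, hence a subalgebra.
\end{proof}

\subsection{The two filters of a word}
Let $\Flt(\alg K)$ be the set of nonempty lattice filters of $\alg K$. It is a monoid under $XY=\up\{xy:x\in X,\ y\in Y\}$, with unit $\{1\}$. This product distributes over binary intersections: if $z\ge xy$ and $z\ge x'y'$, then $z\ge(x\wedge x')(y\vee y')$, and symmetrically. For a letter $x$, put
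\[
\fl xK=\{y\in K:x\preceq y\}\in\Flt(\alg K),
\]
and extend this to a monoid homomorphism $w\mapsto\fl wK$ on $W$. So $\fl wK$ is generated by the products obtained on replacing each letter outside $K$ by an element of $A$ above it. Since $\alg A$ is closed under products and joins, for $\alg K'\in\{\alg B,\alg C\}$ we have
\begin{align}
\fl wK=\up x\ \text{ and }\ \fl w{K'}\subseteq\fl x{K'}&\qquad\text{if $w\in K^*$ has product $x$},\label{eq:prod}\\
\fl{x\vee y}{K'}=\fl x{K'}\cap\fl y{K'}&\qquad\text{if $x,y\in K$}.\label{eq:join}
\end{align}
Write $w\vdash_K d$ if $s\preceq d$ for some $s\in\fl wK$. In this section and the next,
\[
w\vdash d\quad\text{means}\quad w\vdash_B d\ \text{ or }\ w\vdash_C d .
\]
For letters $x,y$ we have $x\vdash y$ iff $x\preceq y$. So if $\vdash$ is admissible, then $\alg D_\vdash$ is a superamalgam.

\begin{lemma}\label{lem:general}
For every V-formation, $\vdash$ satisfies \textup{(G1)}, \textup{(G3)} and \textup{(G6)}, and each of $\vdash_B$ and $\vdash_C$ satisfies \textup{(G4)}.
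\end{lemma}

\begin{proof}
Conditions (G1) and (G3) follow from \eqref{eq:prod}. If $s\in\fl{u,x,v}K$ and $s'\in\fl{u,y,v}K$ satisfy $s,s'\preceq d$, then $s\vee s'\preceq d$. Also $s\vee s'\in\fl{u,x\vee y,v}K$, by \eqref{eq:join} and distributivity. This is (G4) for $\vdash_K$.

For (G6) let, say, $x,y\in B$. If $x,w\vdash_B y$, then $xs\le y$ for some $s\in\fl wB$, so $w\vdash x\back y$. If $x,w\vdash_C y$, there are $a,a'\in A$ and $s\in\fl wC$ with $x\le a$ and $as\le a'\le y$. Then $s\le a\back a'\le x\back y$ with $a\back a'\in A$, so again $w\vdash x\back y$. The other division is symmetric.
\end{proof}

\subsection{The amalgam}
The main observation is that the two filters of a word agree on any common multiplicative filter.

\begin{lemma}\label{lem:agree}
If $F\subseteq A$ is a multiplicative filter of both $\alg B$ and $\alg C$, then $\fl wB\cap F=\fl wC\cap F$ for all $w\in W$.
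\end{lemma}

\begin{proof}
Let $w=x_1,\dots,x_n$ and $f\in F$. Each $x_k\vee f$ lies in $F$. We claim that
\[
f\in\fl wK\iff(x_1\vee f)\cdots(x_n\vee f)\le f ,
\]
which suffices because the right side does not depend on $K$. The implication from right to left is clear. Conversely, let $y_1\cdots y_n\le f$ with $x_k\preceq y_k\in K$. Multiplying out and using integrality gives $(y_1\vee f)\cdots(y_n\vee f)\le f$. Since $x_k\vee f\le y_k\vee f$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:filter}
If $\alg B$ and $\alg C$ are IRLs whose common subalgebra is a multiplicative filter of both, then they have an integral superamalgam.
\end{theorem}

\begin{proof}
Let $d\in B$ and $w\vdash_C d$. Then some $a\in\fl wC\cap A$ lies below $d$, and $a\in\fl wB$ by Lemma~\ref{lem:agree}. By symmetry, for $d\in K$ we get
\[
w\vdash d\iff d\in\fl wK .
\]
This gives (G5) and, by Lemma~\ref{lem:general}, (G4). If $w\vdash x$, it also gives $\fl xK\subseteq\fl wK$ for both $K$, hence (G2). So $\vdash$ is admissible and Lemma~\ref{lem:frame} applies.
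\end{proof}

\section{Gluing over a filter and an ideal}

\subsection{Quadruples}
A \emph{quadruple} $(\alg B,F,\alg C,I)$ is a V-formation of IRLs in which $A$ is the disjoint union of $F$ and $I$, where $F$ is a multiplicative filter and $I$ is a lattice ideal of both algebras. It is \emph{normal} if $F$ is a congruence filter of both.

In the normal case, disjointness excludes only $B=A=C$. Indeed, if $x\in F\cap I$ and $y\in K$, then $x\back xy\in A$ is above $y$ and $\theta_F$-related to it, so $y\in A$.

\begin{lemma}\label{lem:ideal}
The following hold in every quadruple.
\begin{enumerate}
\item If $f\in F$, $x\in K$ and $fx\in I$, then $x\in I$.
\item If $i\in I$ and $x\in K-I$, there are $f,f'\in F$ above $x$ with $fi=xi$ and $if'=ix$.
\item If $w$ has a letter in $I$, then $\fl wB$ and $\fl wC$ are principal filters generated by the same element of $I$.
\item If the quadruple is normal, then $I$ is a union of $\theta_F$-classes of $\alg K$.
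\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $a=f\back fx$ lies in $A$ and above $x$. Since $fa\le fx\in I$, we have $a\notin F$. So $a\in I$ and $x\in I$.

(2) The element $f=xi/i$ lies in $A$ and above $x$, hence in $F$, and $xi\le fi\le xi$. Symmetrically, take $f'=i\back ix$.

(3) For $i\in I$ and any letter $x$ we have $\fl{x,i}K=\fl{xi}K$ and $\fl{i,x}K=\fl{ix}K$, where $xi,ix\in I$ are computed in an algebra containing $x$. This is clear if $x\in K$, and follows from (2) otherwise. Now absorb the letters of $w$ one at a time.

(4) If $x\mathrel{\theta_F}i\in I$, then $i/x\in F$ and $(i/x)x\le i$, so (1) applies.
\end{proof}

\subsection{Balanced quadruples}
Fix a normal quadruple. An \emph{alternating word of length $n\ge1$} is a word
\[
w=b_0,c_1,b_1,\dots,c_n,b_n\qquad(b_k\in B-I,\ c_k\in C-I).
\]
Every word without letters in $I$ can be made alternating by inserting $1$'s, and this does not change its two filters. For $g\in F$, define
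\begin{align*}
L_w(g)&=b_0\,(c_1\vee g)\,b_1\cdots(c_n\vee g)\,b_n\in B,\\
R_w(g)&=(b_0\vee g)\,c_1\,(b_1\vee g)\cdots c_n\,(b_n\vee g)\in C .
\end{align*}
These elements generate $\fl wB$ and $\fl wC$, respectively, as upsets. They are $\theta_F$-related to $b_0\cdots b_n$ and $c_1\cdots c_n$, respectively.

Call a word \emph{$K$-low} if $\fl wK$ meets $I$. By Lemma~\ref{lem:ideal}(4), an alternating word is $C$-low iff $c_1\cdots c_n\in I$. Likewise it is $B$-low iff $b_0\cdots b_n\in I$, and in that case every $L_w(g)$ lies in $I$, and so in $C$.

\begin{definition}
A normal quadruple is \emph{$n$-balanced} if the following condition holds, as well as the one obtained by interchanging $\alg B$ and $\alg C$. For every alternating word $w$ of length $n$ with $b_0\cdots b_n\in I$, and every $f\in F$, there is $g\le f$ in $F$ such that, in $\alg C$,
\begin{equation}\label{eq:bal}
L_w(g)\ \le\ R_w(g)\ \le\ L_w(g)\vee fc_1\cdots c_n .
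\end{equation}
It is \emph{balanced} if it is $n$-balanced for all $n\ge1$.
\end{definition}

If $F$ has a least element $g$, then $g$ is idempotent and central, and the condition becomes the equation
\begin{equation}\label{eq:finite}
R_w(g)=L_w(g)\vee gc_1\cdots c_n .
\end{equation}

\begin{proposition}\label{prop:nec}
If a normal quadruple has an amalgam $\alg D$, integral or not, then it is balanced. Moreover, the product in $\alg D$ of any $B$-low or $C$-low word belongs to $I$.
\end{proposition}

\begin{proof}
Let $w$ be alternating with $i=b_0\cdots b_n\in I$, and let $p$ be its product in $\alg D$. Applying Lemma~\ref{lem:ideal}(2) letter by letter, we find $e\in F$ with
\begin{equation}\label{eq:e}
ei=b_0(c_1(b_1(\cdots(c_n(b_ni))\cdots))),
\end{equation}
where each product is computed in $\alg B$ or in $\alg C$. Hence $ei=pi\le p$ in $\alg D$.

Multiply out $L_w(g)$ in $\alg D$. One term is $p$, and all the others contain $g$. Since all factors are below $1$, \eqref{eq:move} gives, for small $g$,
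\[
p\le L_w(g)\le p\vee\bigvee_{k=1}^n b_0\cdots b_{k-1}\,g\,b_k\cdots b_n\le p\vee ei=p .
\]
So $p=L_w(g)\in I$. In the same way, for $f\in F$ and small $g$,
\[
p\le R_w(g)\le p\vee\bigvee_{k=0}^n c_1\cdots c_k\,g\,c_{k+1}\cdots c_n\le p\vee fc_1\cdots c_n .
\]
Thus \eqref{eq:bal} holds in $\alg D$, and therefore in $\alg C$. The interchanged condition is symmetric. Finally, a word with a letter in $I$ clearly has its product in $I$.
\end{proof}

\subsection{The amalgam over a filter and an ideal}
We first describe $\vdash$ in the balanced case.

\begin{lemma}\label{lem:low}
In a balanced quadruple the following hold, also with $\alg B$ and $\alg C$ interchanged.
\begin{enumerate}
\item If $w$ is $B$-low, then $w\vdash d$ iff $i\le d$ for some $i\in\fl wB\cap I$. In particular, $w\vdash d$ iff $w\vdash_B d$.
\item If $w$ is not $C$-low and $d\in B$, then $w\vdash d$ iff $d\in\fl wB$.
\end{enumerate}
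\end{lemma}

\begin{proof}
(1) The lattice filter $\fl wB$ meets the downset $I$, so each of its elements is above a member of $\fl wB\cap I$. We need the same for the elements of $\fl wC$. If $w$ has a letter in $I$, use Lemma~\ref{lem:ideal}(3). Otherwise we may take $w$ alternating, and \eqref{eq:bal} gives, for each $f\in F$, some $g$ with $L_w(g)\le R_w(g)\le R_w(f)$.

(2) If $w\vdash_C d$, then some $a\in\fl wC\cap A$ is below $d$. By assumption $a\in F$, so $a\in\fl wB$ by Lemma~\ref{lem:agree}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alg B$ and $\alg C$ be IRLs whose common subalgebra is the disjoint union of a congruence filter $F$ and a lattice ideal $I$ of both. The following are equivalent.
\begin{enumerate}
\item There is an amalgam in the variety of residuated lattices.
\item There is an integral superamalgam.
\item The quadruple $(\alg B,F,\alg C,I)$ is balanced.
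\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{prop:nec}. Assume (3). By Lemmas~\ref{lem:frame} and~\ref{lem:general}, it remains to verify (G5), (G2) and (G4) for $\vdash$.

(G5). By Lemma~\ref{lem:low}, the set $\{d\in B:w\vdash d\}$ is either $\fl wB$ or the upset generated by $\fl wC\cap I$. Both are closed under meets. The same applies to $C$.

(G2). Let $w\vdash x$ and $u,x,v\vdash d$. If $w$ is neither $B$-low nor $C$-low, then $\fl xK\subseteq\fl wK$ for both $K$ by Lemma~\ref{lem:low}(2), and the claim follows. If $w$ is $K$-low, choose $i\in\fl wK\cap I$ with $i\le x$. Then $u,i,v\vdash d$. This word is $K$-low, so $u,i,v\vdash_K d$. Since $\fl iK\subseteq\fl wK$, we get $u,w,v\vdash_K d$.

(G4). By symmetry let $x,y\in B$. Put $w=u,x,v$ and $w'=u,y,v$, and assume that $w\vdash d$ and $w'\vdash d$. By Lemma~\ref{lem:general}, it suffices to find one $K$ with $w\vdash_K d$ and $w'\vdash_K d$. Suppose that there is none. Exchanging $x$ and $y$ if necessary, we have
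\[
w\vdash_B d,\qquad w\nvdash_C d,\qquad w'\vdash_C d,\qquad w'\nvdash_B d .
\]
By Lemma~\ref{lem:low}(1), $w$ is not $C$-low and $w'$ is not $B$-low. So neither word has a letter in $I$. We may therefore assume that $w=b_0,c_1,\dots,c_n,b_n$ is alternating and that $w'$ differs from it only in one $b_k$.

Since $w$ is not $C$-low, $c_1\cdots c_n\notin I$, so $w'$ is not $C$-low either. Lemma~\ref{lem:low}(2), applied to $w'$, shows that $d\notin B$. Thus $d\in C$, and the interchanged form of Lemma~\ref{lem:low}(2) shows that $w$ is $B$-low.

Now $w\vdash_B d$ gives $L_w(f)\le d$ for small $f$. Also, $w'\vdash_C d$ puts $d$ above an element that is $\theta_F$-related to $c_1\cdots c_n$. Hence $d/(c_1\cdots c_n)\in F$, and so $fc_1\cdots c_n\le d$ for small $f$. Fix $f$ satisfying both inequalities. By \eqref{eq:bal} there is $g\le f$ with
\[
R_w(g)\le L_w(f)\vee fc_1\cdots c_n\le d .
\]
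This means that $w\vdash_C d$, a contradiction.
\end{proof}

The criterion holds vacuously if $B-I$ and $C-I$ are closed under products. It also holds under the order hypothesis on $F$ made in \cite{GU}.

\begin{corollary}\label{cor:above}
Suppose that, in both algebras of a normal quadruple, every element of $F$ is above every element outside $F$. Then there is an integral superamalgam.
\end{corollary}

\begin{proof}
Let $w$ be alternating with $i=b_0\cdots b_n\in I$, and let $f\in F$. If all $c_k$ lie in $F$, then \eqref{eq:bal} follows from Proposition~\ref{prop:nec} applied to $(\alg B,F,\alg A,I)$, which has the amalgam $\alg B$.

Otherwise some $c_k\vee g$ equals $g$ for all $g\in F$. The same is true of some $b_l\vee g$, since $i\notin F$. Take $e$ as in \eqref{eq:e}, an equation that involves no amalgam. By \eqref{eq:move}, for small $g$ we have
\[
L_w(g)\le ei\qquad\text{and}\qquad R_w(g)\le fc_1\cdots c_n .
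\]
Replacing each $b_j$ in the right side of \eqref{eq:e} by $b_j\vee g$ gives $ei\le R_w(g)\,i\le R_w(g)$. So \eqref{eq:bal} holds. By symmetry the quadruple is balanced.
\end{proof}

\begin{corollary}
Whether a finite normal quadruple has an amalgam is decidable in time polynomial in $|B|+|C|$.
\end{corollary}

\begin{proof}
Let $g=\min F$. The tuples $(b_0\cdots b_n,\,c_1\cdots c_n,\,L_w(g),\,R_w(g))$ lie in $B\times C\times B\times C$. They are obtained from the tuples $(b,1,b,b\vee g)$ by repeated right multiplication by tuples $(b,c,(c\vee g)b,c(b\vee g))$, where $b\in B-I$ and $c\in C-I$. Compute this set, test \eqref{eq:finite} on the tuples whose first entry is in $I$, and repeat with the algebras interchanged.
\end{proof}

\section{A variation of the construction}

The gluing of \cite{GU} places $B-A$ below $C-A$, and so it preserves linearity. A different admissible relation produces this order, with no completeness, absorption or normality assumption.

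\begin{theorem}\label{thm:stack}
Let $(\alg B,F,\alg C,I)$ be a quadruple with $B\ne A\ne C$. Suppose that, in both algebras, $F$ lies above and $I$ lies below all remaining elements. There is an amalgam with $b<c$ for all $b\in B-A$ and $c\in C-A$ if and only if $B-F$ is closed under joins and $C-I$ is closed under products. It can then be taken integral, and totally ordered if $\alg B$ and $\alg C$ are.
\end{theorem}

\begin{proof}
Suppose that such an amalgam exists. A join of two elements of $B-F$ is below any element of $C-A$, so it is not in $F$. Next let $cc'=i\in I$ with $c,c'\in C-I$. By Lemma~\ref{lem:ideal}(1) and its mirror image, $c,c'\in C-A$. For $b\in B-A$ we get $cb\le i$, so $c\le i/b\in B$, which forces $i/b\in F$. Then $b\in I$ by Lemma~\ref{lem:ideal}(1), a contradiction.

Conversely, $H=C-I$ is a multiplicative filter of $\alg C$. Let $\eta\colon W\to\Flt(\alg H)$ be the monoid homomorphism with $\eta(x)=\up x$ for $x\in H$ and $\eta(x)=H$ for $x\in B-F$. If $w\notin H^*$, then $\eta(w)=H$ and $F\subseteq\fl wB$. If $w\in H^*$, then $\fl wB=\eta(w)\cap F$ by Lemma~\ref{lem:agree}. So $\fl wB$ and $\eta(w)$ agree on $B\cap H=F$, and we may redefine $\vdash$ by
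\[
w\vdash d\iff d\in\fl wB\quad(d\in B),\qquad\qquad w\vdash d\iff d\in\eta(w)\quad(d\in H).
\]
We check that this relation is admissible.

(G1). This is clear for $w\in B^*$ and for $w\in H^*$. If $w\in C^*$ has a letter in $I$, it follows from Lemma~\ref{lem:ideal}(3).

(G2). If $w\vdash x$, then $\fl xB\subseteq\fl wB$ and $\eta(x)\subseteq\eta(w)$. Indeed, if $x\in H$, use $\fl xB=\eta(x)\cap F$. If $x\in B-F$, then $w\notin H^*$, so $\eta(w)=H$.

(G3). Use \eqref{eq:prod} and note that $\eta(w)=\eta(x)$, since $w\in H^*$ iff $x\in H$.

(G4). Use \eqref{eq:join} and $\eta(x\vee y)=\eta(x)\cap\eta(y)$. The latter holds because $K-H$ is closed under joins and lies below $K\cap H$.

(G5). This is clear for $B$. For $C$, the sets $\eta(w)$ and $\fl wB\cap I$ are closed under meets, and the second lies below the first.

(G6). If $x,y\in B$ or $x,y\in H$, use residuation in $\alg B$ or $\alg H$. If $x\in I$ and $y\in H$, then $x\back y=1$. If $x\in C$, $y\in I$ and $x,w\vdash y$, then $as\le y$ for some $s\in\fl wB$ and some $a\in A$ above $x$. So $w\vdash a\back y$, and $a\back y\le x\back y$. The other division is symmetric.

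For $b\in B-A$ and $c\in C-A$ we have $b\vdash c$ and $c\nvdash b$, so $\alg D_\vdash$ has the required order. Finally, let $\alg B$ and $\alg C$ be chains. By the description of $\fl wB$ and $\eta(w)$ above, the pairs $(\fl wB,\eta(w))$ are totally ordered by inclusion. Each closed set is the preimage of an upset of this chain, so $\alg D_\vdash$ is a chain.
\end{proof}

\begin{corollary}
Two integral residuated chains whose common subalgebra is a multiplicative filter of both have a strong amalgam that is an integral chain.
\end{corollary}

\section{Preservation}

Monoid identities are preserved by the gluing of \cite{GU}. For two of our constructions, joins may be allowed as well.

\begin{proposition}
The amalgams constructed in Theorems~\ref{thm:filter} and~\ref{thm:stack} satisfy every $\{\vee,\cdot,1\}$-identity valid in both $\alg B$ and $\alg C$. If these are finite, the amalgams have at most $|B|\,|C|$ elements.
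\end{proposition}

\begin{proof}
In both constructions, each $d$ lies in an algebra $\alg M\in\{\alg B,\alg C,\alg H\}$ for which there is a monoid homomorphism $\varphi\colon W\to\Flt(\alg M)$ such that, for all $x\in M$, $w\vdash x$ iff $x\in\varphi(w)$.

Let $s\approx t$ be an identity as in the statement. Read $\vee$ as intersection in $\Flt(\alg M)$. By induction on terms,
\[
t(X_1,\dots,X_n)=\up\{t(x_1,\dots,x_n):x_j\in X_j\},
\]
so $\Flt(\alg M)$ satisfies $s\approx t$. The map $P\mapsto\bar\varphi(P)=\bigcap_{w\in P}\varphi(w)$ is a $\{\vee,\cdot,1\}$-homomorphism on the finite nonempty subsets of $W$. The basic set $\{w:u,w,v\vdash d\}$ contains $P$ iff $d\in\varphi(u)\bar\varphi(P)\varphi(v)$. Hence $s(P_1,\dots,P_n)$ and $t(P_1,\dots,P_n)$ have the same closure. The value of $t$ at $Z_1,\dots,Z_n\in D_\vdash$ is the closure of the union of the sets $t(P_1,\dots,P_n)$, with $P_j\subseteq Z_j$ finite and nonempty, and likewise for $s$. So $\alg D_\vdash$ satisfies $s\approx t$.

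In the finite case $\varphi(u)=\up p$ and $\varphi(v)=\up q$ for some $p,q\in M$, and the basic set above is $h(p\back d/q)$. So every closed set has the form $h(b)\cap h(c)$ with $b\in B$ and $c\in C$.
\end{proof}

For finite algebras, $F$ and $I$ keep their roles in the amalgam, as they do in a gluing.

\begin{proposition}
For a finite balanced quadruple, the amalgam $\alg D$ constructed in Theorem~\ref{thm:main} is finite, $F$ is a congruence filter of $\alg D$, and $I$ is a lattice ideal of $\alg D$.
\end{proposition}

\begin{proof}
Membership of $w$ in a closed set depends only on $(\fl wB,\fl wC)$, so $\alg D$ is finite. Each $Z\in D$ is the join of the products $\cl\{w\}$ of the words $w\in Z$. Thus $g=\min F$ is a central idempotent of $\alg D$, and $\up g$ is a congruence filter. It equals $F$, because
\[
g\vee x_1\cdots x_n=g\vee(x_1\vee g)\cdots(x_n\vee g)\in F
\]
for all letters $x_k$. If $Z\subseteq h(i)$ with $i\in I$, then every $w\in Z$ is $B$-low or $C$-low. By Proposition~\ref{prop:nec}, $Z$ is a finite join of elements of $I$.
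\end{proof}

\section{Amalgamation failures}

We now show that the hypotheses of our results are needed. The integral examples are in particular V-formations of IRLs without an amalgam (compare \cite[Problem 1]{JS}); the point here is their special form.

We use the fact that a finite join-semilattice with a bottom is a residuated lattice under any monoid operation that preserves binary joins and the bottom in each argument. Let $S$ be such a structure, with bottom $0$. Let $S_0,\dots,S_m$ be nonempty subsets closed under joins, with $1=\max S_0$, $0\in S_m$, and $S_kS_l\subseteq S_{k+l}$ for $k+l\le m$. Their \emph{stack} consists of the pairs $(r,k)$ with $r\in S_k$. Each \emph{layer} $k$ is ordered as $S_k$ and lies above layer $k+1$. The product is
\[
(r,k)(r',l)=\begin{cases}(rr',k+l)&\text{if }k+l\le m,\\ (0,m)&\text{otherwise.}\end{cases}
\]
It is associative and monotone, it preserves joins within each layer, and the bottom $(0,m)$ is absorbing. Elements of different layers are comparable, so the stack is an IRL.

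\subsection{Unbalanced quadruples}

\begin{theorem}\label{thm:unbal}
For each $n\ge1$ there is a finite normal quadruple that is $m$-balanced for all $m<n$ but has no amalgam. In it $I=\{0\}$, $\alg C$ is commutative, and $F$ lies above the other elements of $\alg B$.
\end{theorem}

\begin{proof}
Let $\alg F$ be the \L ukasiewicz chain $1>t>\dots>t^{n+1}=g$. The set
\[
C=\{(x,y)\in F^2:x\le y\}
\]
is closed under joins and products and contains the bottom $0=(g,g)$, so it is a commutative IRL. Identify $x\in F$ with $(x,1)$. Then $F$ is a congruence filter of $\alg C$. The element $c=(t,t)\neq0$ satisfies $c\vee g=t$ and $c^{n+1}=0$.

Let $Q$ consist of the monotone self-maps of the chain $0<1<2$ that fix $0$, under composition and pointwise join, and let $o$ be the zero map. Define $\tau,\pi\in Q$ by $\tau(1)=0$, $\tau(2)=1$ and $\pi(1)=\pi(2)=2$. Then $\tau\le\mathrm{id}$, $\tau^2=o$ and $\tau\pi\tau=\tau$. In $S=F\times Q$, take
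\[
S_0=\{(t,\tau)^k:0\le k\le n+1\},\qquad S_1=\dots=S_n=\{g\}\times Q .
\]
Let $\alg B$ be their stack, with a new absorbing bottom $0$ adjoined. Identify layer $0$ with $F$, and write $\phi_k$ for $((g,\phi),k)$ when $k\geq1$. Since $g$ is a central idempotent, $F$ is a congruence filter of $\alg B$.

In both algebras $f\back0=0/f=0$ for $f\in F$, so $F\cup\{0\}$ is a common subalgebra and we have a normal quadruple. The set $B-\{0\}$ is closed under products, so only the interchanged form of \eqref{eq:finite} is at issue. For $c_0,\dots,c_m\in C-\{0\}$ with product $0$, and $b_1,\dots,b_m\in B-\{0\}$, it reads
\begin{equation}\label{eq:ex}
(c_0\vee g)\,b_1\,(c_1\vee g)\cdots b_m\,(c_m\vee g)=gb_1\cdots b_m .
\end{equation}
For $m=n$, take every $c_k=c$ and every $b_k=\pi_1$. The two sides are $\tau_n$ and $o_n$. So there is no amalgam, by Proposition~\ref{prop:nec}.

Now let $m<n$. If all $b_k$ lie in $F$, both sides of \eqref{eq:ex} equal $g$. Otherwise, note that the second coordinates of $c_0,\dots,c_m$ multiply to $t^{n+1}$, so one of them is at most $t^2$. For that $k$ we have $c_k\vee g\le t^2$. Since $\tau^2=o$, both sides of \eqref{eq:ex} are the least element of the same layer.
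\end{proof}

For $n=1$ the two algebras have $10$ and $6$ elements. The following consequence is analogous to Lallement's theorem on semigroup amalgams \cite{La}.

\begin{corollary}
The class of normal quadruples that have an amalgam is elementary, but not finitely axiomatizable.
\end{corollary}

\begin{proof}
View a quadruple as a structure on $B\cup C$. Being a normal quadruple and being $n$-balanced are first-order properties, so Theorem~\ref{thm:main} gives the first claim. A nonprincipal ultraproduct of the quadruples of Theorem~\ref{thm:unbal} is balanced, although none of its factors is. This gives the second.
\end{proof}

\subsection{The other hypotheses}

\begin{proposition}
Theorem~\ref{thm:filter} fails if $A$ is a congruence filter of one algebra and merely a subalgebra of the other. Corollary~\ref{cor:above} fails if $F$ is a congruence filter of one algebra and merely a multiplicative filter of the other.
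\end{proposition}

\begin{proof}
Let $S$ consist of the Boolean $3\times3$ matrices, with matrix units $e_{kl}$. Let $\alg B$ be the stack of $\{1,e_{22}\}$, $\{0,e_{12},e_{23},e_{12}\vee e_{23}\}$ and $\{0,e_{13}\}$. Put
\[
g=(e_{22},0),\quad p=(e_{12},1),\quad q=(e_{23},1),\quad i=(e_{13},2),
\]
and write $0$ for the bottom. Then $pgq=i$. The chain $A=\{1>g>i>0\}$ is a subalgebra, with $g^2=g$ and $gi=ig=0$. Moreover, $\{1,g\}$ is a multiplicative filter above all other elements, and $\{i,0\}$ is a lattice ideal.

Suppose that $\alg C$ extends $\alg A$ and has elements $c_1,c_2$ with $c_1\vee c_2=g$ and $i\wedge c_k\le0$. In an amalgam we would have $pc_kq\le i\wedge c_k\le0$, and so $i=pc_1q\vee pc_2q\le0$, which is impossible. It remains to find suitable algebras $\alg C$. Let $E=\{\bot,h_1,h_2,\top\}$ be the four-element Boolean algebra, with meet as product.

For the first claim, take $C=(A\times\{\top\})\cup(\{g,0\}\times E)$. This subset of $A\times E$ contains the bounds and is closed under joins and products. So it is a commutative IRL with congruence filter $A\times\{\top\}\cong A$. For $c_k=(g,h_k)$ we get $i\wedge c_k=(0,h_k)\le(0,\top)$, as required.

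For the second claim, delete $(\top,0)$ from the lattice $E\times\{0,1\}$ and add a new top as the unit. Define $(h,y)(h',y')$ to be the least element with first coordinate $h\wedge h'$. This gives a commutative IRL. Put $g=(\top,1)$, $i=(\bot,1)$, $0=(\bot,0)$ and $c_k=(h_k,0)$. Then $\alg A$ is a subalgebra, $\{1,g\}$ is a congruence filter above all other elements, $\{i,0\}$ is a lattice ideal, and the $c_k$ are as required.
\end{proof}

We have no general criterion for quadruples in which $I$ is nonempty and $F$ is not a congruence filter.

Multiplicative filters of IRLs are exactly their convex subalgebras. Our last example, in the style of Pierce's counterexample for $\ell$-groups \cite{Pi}, shows that Theorem~\ref{thm:filter} depends on integrality.

\begin{proposition}\label{prop:groups}
There are two $\ell$-groups, with a common convex normal $\ell$-subgroup, that have no amalgam among residuated lattices.
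\end{proposition}

\begin{proof}
Let $G=\mathbb Z^2\rtimes\langle s\rangle$, where $s$ has infinite order and swaps the coordinates. Order $G$ first by the exponent of $s$, and then coordinatewise. Take $\alg B=G\times\mathbb Z$, $\alg C=\mathbb Z\times G$ and $\alg A=\mathbb Z^3$, written multiplicatively. Let $x,y,z<1$ be the negative generators of the three factors of $\alg A$, and let $b\in B$ and $c\in C$ be the copies of $s$. Then
\[
bxb^{-1}=y,\qquad c^{-1}yc=z,\qquad c^{-1}\vee x=1,\qquad c^{-1}\le z,\qquad b^{-1}\le1,\qquad b^{-1}\not\le z .
\]
In an amalgam, multiply $1=c^{-1}\vee x$ by $c^{-1}b$ on the left and by $b^{-1}cb^{-1}$ on the right. Since $c^{-1}b^{-1}c\le1$, we obtain
\[
b^{-1}=c^{-1}b\,(c^{-1}b^{-1}c)\,b^{-1}\vee zb^{-1}\le c^{-1}\vee z=z,
\]
a contradiction.
\end{proof}

\end{document}
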